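\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\w}{\mathsf w}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\title[Open paths in critical and subcritical oriented percolation]{The Number of Open Paths in Critical and Subcritical Oriented Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_n$ be the number of open paths of length $n$ in oriented percolation on $\Zd\times\N$. It is known that $\frac1n\log N_n$ converges in the supercritical phase. We prove that, conditionally on $N_n\ge1$, it converges to a positive constant in the whole subcritical phase, and also at the critical point if $d$ is large or if the lattice is the planar one. In large dimension, the growth rate therefore exists for every parameter. In the same critical cases, the number of paths with the fewest closed edges has an almost sure growth rate. Finally, in every dimension, we show that $N_n$ is exponentially smaller than its mean slightly above the critical point. This establishes the conjectured intermediate phase.
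\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Introduction}
Let $N_n$ count the open paths of length $n$ issued from the origin in oriented percolation with parameter $p$. For $p>p_c$, Garet, Gou\'er\'e and Marchand \cite{GGM} proved that $\frac1n\log N_n$ converges to a positive constant on the percolation event. Fukushima and Junk \cite{FJ}, working with site percolation, then obtained an error bound $n^{-1/2+\delta}$, showed that the limit is continuous on $(p_c,1]$, and identified it as the zero temperature limit of a polymer free energy.

Both works use infinite clusters and their coupled zones to join one path to another. These tools are lost when $p\le p_c$. In that range, Duminil-Copin, Kesten, Nazarov, Peres and Sidoravicius \cite{DKNPS} proved that the paths with the largest number of open sites are exponentially numerous, but we know of no convergence result.

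We extend the theorem of \cite{GGM} to $p\le p_c$, conditioning on the existence of an open path of length $n$. The extension is complete below $p_c$. At $p_c$, it is obtained in large dimension and on the planar lattice, and the other cases remain open.

\subsection*{The model}
Fix $d\ge1$, and let $\cS$ be one of the two sets of steps
$$\cS_\le=\{s\in\Zd:\|s\|_1\le1\},\qquad \cS_==\{s\in\Zd:\|s\|_1=1\}.$$
We write $q=|\cS|$. From each site $(x,n)\in\Zd\times\N$ and for each $s\in\cS$, an oriented edge leads to $(x+s,n+1)$. Under $\P_p$, the edges are independently open with probability $p\in(0,1]$. We write $u\to v$ if some open path goes from $u$ to $v$, and $p_c\in(0,1)$ for the threshold of existence of infinite open paths.

The model of \cite{GGM} is the one with $\cS=\cS_\le$. For $d=1$ and $\cS=\cS_=$, we get the usual oriented square lattice, which we call \emph{the planar lattice}. Unless otherwise stated, our results hold for both sets of steps.

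\subsection*{Convergence results and previous results}
Theorem 1.1 of \cite{GGM} states that, for $\cS=\cS_\le$ and $p>p_c$, there is $\tilde\alpha_p(0)>0$ such that $\frac1n\log N_n\to\tilde\alpha_p(0)$ almost surely and in $L^1$, conditionally on percolation from the origin. Here is our main result.

\begin{theorem}\label{T:main}
There is an integer $d_0$ for which the following holds. Assume that
\begin{enumerate}
\item[a.] $0<p<p_c$, or
\item[b.] $p=p_c$ and $d\ge d_0$, or
\item[c.] $p=p_c$ and the lattice is the planar one.
\end{enumerate}
Then there is $\alpha(p)>0$ such that, for every $\epsilon>0$, there are $A,B>0$ with
$$\forall n\ge1\qquad \P_p\Big(\Big|\frac1n\log N_n-\alpha(p)\Big|>\epsilon\;\Big|\;N_n\ge1\Big)\le Ae^{-Bn}.$$
\end{theorem}

\begin{coro}\label{C:range}
Take $\cS=\cS_\le$ and set $\alpha(p)=\tilde\alpha_p(0)$ for $p>p_c$. For every $p\in(0,1]\setminus\{p_c\}$, and for every $p\in(0,1]$ if $d\ge d_0$,
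$$\lim_{n\to+\infty}\E_p\Big[\,\Big|\frac1n\log N_n-\alpha(p)\Big|\;\Big|\;N_n\ge1\Big]=0.$$
The function $\alpha$ is continuous on $(0,p_c)$. If $d\ge d_0$, it is also continuous at $p_c$, from both sides.
\end{coro}

The limit has the following description. Let $N_{x,n}$ be the number of open paths from $(0,0)$ to $(x,n)$. For $\lambda\le1$, set
\begin{equation}\label{E:Lambda}
Z_n(\lambda)=\sum_{x\in\Zd}\E_p[N_{x,n}^\lambda;\,N_{x,n}\ge1],\qquad \Lambda_p(\lambda)=\lim_{n\to+\infty}\frac1n\log Z_n(\lambda).
\end{equation}
The function $\Lambda_p$ is convex. We denote by $\alpha^-(p)\le\alpha^+(p)$ its left and right derivatives at $0$. We prove Theorem \ref{T:main} by showing that they coincide, and $\alpha(p)$ is their common value.

\subsection*{Further results at the critical point}
The conditioning can be avoided by counting optimal paths. Let $M_n$ be the number of paths of length $n$ from the origin that have the least possible number of closed edges. On the percolation event, $M_n=N_n$. The existence of a growth rate for $M_n$ in the absence of percolation is raised in \cite{FJ}. We obtain it at $p_c$.

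\begin{theorem}\label{T:max}
In cases b.\ and c.\ of Theorem \ref{T:main}, $\frac1n\log M_n\to\alpha(p_c)$ almost surely.
\end{theorem}

Without any restriction on the dimension, we prove the following weaker statement.

\begin{theorem}\label{T:all}
Let $d\ge1$ and $p=p_c$.
\begin{enumerate}
\item[a.] We have $\alpha^-(p_c)>0$. For every $\epsilon>0$, conditionally on $N_n\ge1$, the probability that $\frac1n\log N_n\notin[\alpha^-(p_c)-\epsilon,\alpha^+(p_c)+\epsilon]$ is exponentially small in $n$.
\item[b.] If $N_n^\square$ is the number of open paths of length $n$ that start in $[-n^3,n^3]^d\times\{0\}$, then $\frac1n\log N_n^\square\to\alpha^+(p_c)$ almost surely.
\end{enumerate}
\end{theorem}

\subsection*{Comparison with the mean}
Since $\E_p[N_n]=(qp)^n$, the supercritical growth rate is at most $\log(qp)$. Let us recall what is known about equality.
\begin{itemize}
\item Equality holds when $d\ge3$ and $p$ is close to $1$, because the martingale $N_n(qp)^{-n}$ then has a nontrivial limit. For $d\le2$ and $p<1$, this limit vanishes (Yoshida \cite{Yo}).
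\item It is conjectured that the inequality is strict for $p$ slightly above $p_c$, in every dimension; see \cite{La,GGM}. Lacoin \cite{La} proved the existence of this \emph{intermediate phase} for sufficiently spread-out models with $d\ge5$.
\item For directed polymers with positive weights, Junk and Lacoin \cite{JL} proved that the corresponding martingale cannot tend to $0$ without doing so exponentially fast. Their theorem does not allow vanishing weights. An extension to percolation, together with the absence of percolation at $p_c$ \cite{BG}, would imply the conjecture.
\end{itemize}
We prove the conjecture by a different argument.

\begin{theorem}\label{T:inter}
Let $d\ge1$. There are $p_*>p_c$ and $c>0$ such that $\alpha^+(p)\le\log(qp)-c$ for every $p\in[p_c,p_*]$. For these values of $p$, almost surely,
$$\limsup_{n\to+\infty}\frac1n\log N_n\le\log(qp)-c.$$
\end{theorem}

\subsection*{Open questions}
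\begin{itemize}
\item Is $\alpha^-(p_c)=\alpha^+(p_c)$ in every dimension? We cannot prove it for $d<d_0$ outside the planar lattice, and our $d_0$ is very large. Even the case $d=1$, $\cS=\cS_\le$ is open, because two paths can then cross without meeting.
\item Does $\frac1n\log M_n$ converge when $p<p_c$?
\end{itemize}

\subsection*{Organization of the paper}
Section \ref{S:prel} reduces Theorem \ref{T:main} to the equality $\alpha^-=\alpha^+$. If this equality failed, two kinds of connections would coexist, with different numbers of paths and the same exponential cost.

In Section \ref{S:diag}, we glue the two kinds one after the other. Under a diagrammatic condition, this produces more connections than there can be. The condition is immediate below $p_c$, and we verify it at $p_c$ in large dimension.

In Section \ref{S:planar}, we treat the planar lattice. There, connections of the richer kind are grafted along any connection of the poorer kind.

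Theorems \ref{T:max} and \ref{T:all} are proved in Section \ref{S:as}. Section \ref{S:inter}, which only depends on Section \ref{S:prel}, contains the proof of Theorem \ref{T:inter}.

\subsection*{Notation}
We often omit $p$. We denote by
\begin{itemize}
\item $N(u,v)$ the number of open paths from $u$ to $v$,
\item $\tau_n(x)=\P_p(N_{x,n}\ge1)$ the two-point function, and $\chi_n=\sum_x\tau_n(x)=Z_n(0)$,
\item $\varrho=e^{\Lambda_p(0)}$, so that $\chi_n=\varrho^ne^{o(n)}$,
\item $c,C$ positive constants that may change from line to line.
\end{itemize}
We use the Harris--FKG and BK inequalities \cite{Gr}, and the sharpness of the phase transition \cite{AB,DT}: for $p<p_c$, $\P_p(N_n\ge1)$ decays exponentially in $n$.

\section{Preliminary results}\label{S:prel}

\subsection{Moments of the number of paths}
We have
$$N_{x,n+m}=\sum_yN_{y,n}\,N((y,n),(x,n+m)).$$
For $\lambda\le1$, the $\lambda$-th power of a nonempty finite sum of positive terms is at most the sum of their $\lambda$-th powers. By independence, $Z_{n+m}(\lambda)\le Z_n(\lambda)Z_m(\lambda)$. For $\lambda\in(0,1)$, this is the fractional moment bound of Comets and Vargas \cite{CV}.

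Hence the limit in \eqref{E:Lambda} exists and is an infimum. Since $1\le N_{x,n}\le q^n$ on $\{N_{x,n}\ge1\}$, the function $\Lambda$ is finite and $0\le\alpha^-\le\alpha^+\le\log q$. By convexity, for both signs,
\begin{equation}\label{E:lower}
\forall n\ge1\quad\forall\lambda\le1\qquad Z_n(\lambda)\ge e^{n\Lambda(\lambda)}\ge\varrho^ne^{n\lambda\alpha^\pm}.
\end{equation}
In particular,
\begin{equation}\label{E:surv}
\P(N_n\ge1)\ge(2n+1)^{-d}\chi_n\ge(2n+1)^{-d}\varrho^n.
\end{equation}

\begin{lemm}\label{L:basic}
\begin{enumerate}
\item[a.] The map $p\mapsto\varrho$ is continuous. We have $\varrho=1$ for $p\ge p_c$, $\varrho<1$ for $p<p_c$, and $\varrho>p$ for $p<1$. Moreover $qp_c>1$.
\item[b.] As functions of $p$, $\alpha^+$ is upper semicontinuous and $\alpha^-$ is lower semicontinuous.
\end{enumerate}
\end{lemm}

\begin{proof}
a. For $p\le p'$, keep each open edge of a $p'$-configuration with probability $p/p'$. This gives $\chi_n(p)\le\chi_n(p')\le(p'/p)^n\chi_n(p)$, whence continuity. Clearly $\varrho=1$ above $p_c$, hence at $p_c$, and $\varrho<1$ below $p_c$ by sharpness. Following an open edge at each step, as long as there is one, shows that $\varrho\ge1-(1-p)^q$. At $p=1/q$, we have $\chi_2<\E[N_2]=1$, because two paths of length $2$ can share their extremity. So $\varrho<1$ there, and $1/q<p_c$.

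b. The map $p\mapsto\Lambda_p(\lambda)$ is an infimum of continuous functions, and $\pm\alpha^\pm$ is the infimum over $\lambda\in(0,1]$ of $(\Lambda_p(\pm\lambda)-\log\varrho)/\lambda$.
\end{proof}

\begin{lemm}\label{L:ld}
\begin{enumerate}
\item[a.] For every $\epsilon>0$, there are $A,B>0$ such that
\begin{equation}\label{E:ld}
\sum_x\P\Big(N_{x,n}\ge1,\ \frac1n\log N_{x,n}\notin[\alpha^--\epsilon,\alpha^++\epsilon]\Big)\le A\varrho^ne^{-Bn}.
\end{equation}
Conditionally on $N_n\ge1$, the probability that $\frac1n\log N_n\notin[\alpha^--\epsilon,\alpha^++\epsilon]$ is exponentially small.
\item[b.] If $c>0$ and $\sum_x\P(1\le N_{x,n}<e^{sn})\le\varrho^ne^{-cn}$ for infinitely many $n$, then $\alpha^-\ge s$.
\end{enumerate}
\end{lemm}

\begin{proof}
a. For small $\lambda>0$, we have $\Lambda(\pm\lambda)\le\log\varrho\pm\lambda\alpha^\pm+\lambda\epsilon/2$, and \eqref{E:ld} follows from Markov's inequality. For the second assertion, use \eqref{E:surv} and $\max_xN_{x,n}\le N_n\le(2n+1)^d\max_xN_{x,n}$.

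b. Choose $\lambda>0$ with $\lambda\alpha^-<c$. For the given values of $n$, \eqref{E:lower} yields
$$\varrho^ne^{-n\lambda\alpha^-}\le Z_n(-\lambda)\le\varrho^ne^{-cn}+\chi_ne^{-n\lambda s}.$$
It remains to compare exponential rates.
\end{proof}

\subsection{Positivity}
The next proof adapts the local modification argument of \cite{DKNPS} to our conditioning.

\begin{lemm}\label{L:pos}
For every $p\in(0,1)$, $\alpha^-(p)>0$.
\end{lemm}

\begin{proof}
Let $\gamma$ be a path of length $n$ with steps $s_1,\dots,s_n$. Say that $j$ is a \emph{corner} if $s_j\ne s_{j+1}$, and set then $z_j=(\gamma_{j-1}+s_{j+1},j)$. The corner is \emph{doubled} if the path $(\gamma_{j-1},j-1),z_j,(\gamma_{j+1},j+1)$ is open. Since $p<\varrho$, there is $\kappa>0$ such that the mean number of open paths from the origin with length $n$ and fewer than $2\kappa n$ corners is at most $C\varrho^ne^{-cn}$.

Let $\delta\in(0,\kappa)$ and $k=\lfloor\delta n\rfloor$. Let $E_x$ be the event that $N_{x,n}\le2^k$ and that some open path $\gamma$ from $(0,0)$ to $(x,n)$ has at least $2\kappa n$ corners. For $\omega\in E_x$, fix such a $\gamma$. There are at least $(\kappa/\delta)^k$ sets $J$ made of $k$ corners with the same parity. For each of them, define $\omega'$ by doubling the corners $j\in J$ and closing all the other edges at the sites $z_j$, $j\in J$. This changes at most $2qk$ edges, and $\gamma$ stays open.

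An open path of $\omega'$ from $(0,0)$ to $(x,n)$ becomes an open path of $\omega$ when each $z_j$, $j\in J$, is replaced by $(\gamma_j,j)$. So $N_{x,n}(\omega')\le4^k$. Given $\omega'$, there are thus at most $4^k$ possibilities for $\gamma$. Each has at most $2k$ doubled corners of a given parity, which leaves at most $2\cdot4^k$ possibilities for $J$. Therefore
$$(\kappa/\delta)^k\,\P(E_x)\le2\cdot16^k\min(p,1-p)^{-2qk}\,\tau_n(x).$$
For $\delta$ small, $\P(E_x)\le2^{1-k}\tau_n(x)$. We sum over $x$ and apply Lemma \ref{L:ld} b.
\end{proof}

By Lemmas \ref{L:ld} and \ref{L:pos}, Theorem \ref{T:main} reduces to the equality $\alpha^-=\alpha^+$.

\begin{proof}[Proof of Corollary \ref{C:range}, given this equality]
On $\{N_n\ge1\}$, the variable $\frac1n\log N_n$ is bounded, so the case $p\le p_c$ follows from Theorem \ref{T:main}. For $p>p_c$, the events $\{N_n\ge1\}$ decrease to the percolation event, and we apply \cite{GGM}. By Lemma \ref{L:ld}, $\alpha^-\le\alpha\le\alpha^+$ wherever $\alpha$ is defined. By Lemma \ref{L:basic} b., $\alpha$ is then continuous at each point where $\alpha^-=\alpha^+$.
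\end{proof}

\section{Proof of Theorem \ref{T:main} below $p_c$ and in large dimension}\label{S:diag}

\subsection{A diagrammatic condition}
For $r\in(0,1]$, set
$$D_r=\sum_{a,b\ge0}r^{-a-b}\|\tau_a*\tau_b\|_2^2\in[1,+\infty].$$
We start with a tree-graph bound in the manner of Aizenman and Newman \cite{AN}. Fix $n,m\ge0$. Consider two open paths $\gamma,\gamma'$ from $(0,0)$ to $(x,n+m)$, with $\gamma_n=y$ and $\gamma'_n=y'$. Let $n-a$ be their last meeting time not after $n$, and $n+b$ their first meeting time not before $n$. They are disjoint between these times. If $F_{a,b}(x,y,y')$ is the event that such a pair exists, the BK inequality gives
\begin{equation}\label{E:BK}
\sum_{x,y,y'}\P(F_{a,b}(x,y,y'))\le\chi_{n-a}\,\chi_{m-b}\,\|\tau_a*\tau_b\|_2^2.
\end{equation}
Let $Y_x$ be the number of $y$ such that $(0,0)\to(y,n)\to(x,n+m)$. Then $\sum_x\E[Y_x]=\chi_n\chi_m$, and $\sum_x\E[Y_x^2]$ is at most the sum of \eqref{E:BK} over $a\le n$ and $b\le m$.

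\begin{lemm}\label{L:chi}
If $\varrho\le r\le1$, then $\chi_n\le D_rr^n$ for every $n$.
\end{lemm}

\begin{proof}
Assume $D_r<+\infty$. Let $K_j=\max_{k\le j}\chi_kr^{-k}$, and let $n\le j$ achieve the maximum. With $m=n$, the Cauchy--Schwarz inequality gives
$$K_j^4r^{4n}=\chi_n^4\le\chi_{2n}\sum_x\E[Y_x^2]\le\chi_{2n}\,r^{2n}K_j^2D_r.$$
Hence $K_{2j}/D_r\ge(K_j/D_r)^2$. If $K_j>D_r$ for some $j$, then $K_{2^ij}$ grows exponentially in $2^i$, which contradicts $\varrho\le r$.
\end{proof}

\begin{prop}\label{P:diag}
If $D_\varrho<+\infty$, then $\alpha^-=\alpha^+$.
\end{prop}

\begin{proof}
Write $D=D_\varrho$, and define measures on $[0,\log q]$ by
$$\nu_n(\cdot)=\varrho^{-n}\sum_x\P\Big(N_{x,n}\ge1,\ \frac1n\log N_{x,n}\in\cdot\Big).$$
By Lemma \ref{L:chi}, their total mass is at most $D$. Let $\nu$ be a weak limit point. By \eqref{E:ld}, it is carried by $[\alpha^-,\alpha^+]$. By \eqref{E:lower} with $\lambda=K/n$, we have $\int e^{K(s-\alpha^\pm)}\nu(ds)\ge1$ for every real $K$. Letting $K\to\pm\infty$ gives $\nu(\{\alpha^\pm\})\ge1$. Thus, for every $\epsilon>0$,
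\begin{equation}\label{E:atoms}
\liminf_{n\to+\infty}\nu_n([\alpha^\pm-\epsilon,\alpha^\pm+\epsilon])\ge1.
\end{equation}

Fix $\theta\in(0,1)$ and $\epsilon>0$. For $\ell$ large, take $n=\lfloor\theta\ell\rfloor$ and $m=\ell-n$. Say that $(x,y)$ is \emph{marked} if
$$|\log N_{y,n}-n\alpha^+|\le\epsilon n\quad\text{and}\quad|\log N((y,n),(x,\ell))-m\alpha^-|\le\epsilon m.$$
By independence and \eqref{E:atoms}, the mean number of marked pairs is at least $\frac34\varrho^\ell$. Say that $(x,y)$ is \emph{unstable} if $F_{a,b}(x,y,y')$ occurs for some $y'$ and some $a,b$ with $\max(a,b)>R$. By \eqref{E:BK} and Lemma \ref{L:chi}, we can fix $R$, independently of $\ell$, so that the mean number of unstable pairs is at most $\frac14\varrho^\ell$.

Let $Y'_x\le Y_x$ be the number of $y$ such that $(x,y)$ is marked and not unstable. Then $\sum_x\E[Y'_x]\ge\varrho^\ell/2$ and $\sum_x\E[Y_x^2]\le D^3\varrho^\ell$, so
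$$\sum_x\P(Y'_x\ge1)\ge\frac{\varrho^\ell}{4D^3}.$$

Suppose that $y$ is counted in $Y'_x$, and fix an open path $\gamma$ from $(0,0)$ to $(x,\ell)$ through $(y,n)$. Every open path with the same extremities meets $\gamma$ during $[n-R,n]$ and during $[n,n+R]$. Rerouting it along $\gamma$ between two such meetings yields an open path through $(y,n)$, and this map is at most $q^{2R}$-to-one. Therefore
$$1\le\frac{N_{x,\ell}}{N_{y,n}\,N((y,n),(x,\ell))}\le q^{2R}.$$
For $\ell$ large, $\nu_\ell$ thus gives mass at least $1/(4D^3)$ to the interval of radius $2\epsilon$ around $\theta\alpha^++(1-\theta)\alpha^-$. If $\alpha^-<\alpha^+$, we can choose more than $4D^4$ values of $\theta$, and then $\epsilon$ so small that these intervals are disjoint. This contradicts the bound $D$ on the total mass.
\end{proof}

For $p<p_c$, we have $\varrho<1$ and $\|\tau_a*\tau_b\|_2\le\chi_a\chi_b$. The general term of $D_\varrho$ is thus at most $\varrho^{a+b}e^{o(a+b)}$, and case a.\ of Theorem \ref{T:main} follows. The renewal structure of Ornstein--Zernike theory \cite{CI} should provide another route to this case. The advantage of Proposition \ref{P:diag} is that it also applies at $p_c$.

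\subsection{Large dimension}
At $p_c$, we have $\varrho=1$, and the finiteness of $D_1$ is a variant of the triangle condition. Estimates of this kind were obtained by the lace expansion for $\cS_=$ in large dimension \cite{NY} and for spread-out models \cite{NY,HS}. We give a direct proof that covers both sets of steps. It keeps the usual bootstrap in $p$, and replaces the expansion with two classical facts on finite sets $G\subset\Zd$; see \cite[Chapters 2 and 5]{TV}. Write $\mathcal E(G)=\|\mathbf 1_G*\mathbf 1_G\|_2^2$.
\begin{itemize}
\item (Balog--Szemer\'edi--Gowers.) For every $\kappa>0$ there is $K\ge1$, independent of $d$, such that if $\mathcal E(G)\ge\kappa|G|^3$, then some $G_0\subset G$ satisfies $|G_0|\ge|G|/K$ and $|G_0+G_0|\le K|G_0|$.
\item (Freiman's lemma.) If $G_0$ has affine dimension $r$, then $|G_0+G_0|\ge(r+1)|G_0|-r(r+1)/2$. As $|G_0|\ge r+1$, this is at least $(1+r/2)|G_0|$.
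\end{itemize}

\begin{lemm}\label{L:contr}
For $d$ large enough, the following holds. If $f:\Zd\to\R_+$ is invariant under permutations and sign changes of the coordinates, and if $\|f\|_1\le2$ and $\|f\|_2\le2/\sqrt d$, then $\|f*f\|_2\le\frac15\|f\|_2$.
\end{lemm}

\begin{proof}
Assume $\beta=\|f\|_2>0$. Fix $\eta>0$ with $4\sqrt{2\eta}+2\eta\le1/10$, and set $G=\{x:\eta\beta^2\le f(x)\le\beta^2/\eta\}$. Write $f=f_-+g+f_+$, where $g=f\mathbf 1_G$, and where $f_-$ and $f_+$ carry the smaller and the larger values. Then $\|f_-\|_2^2\le2\eta\beta^2$ and $\|f_+\|_1\le\eta$. Since $f*f\le g*g+2(f_-+f_+)*f$, Young's inequality gives
$$\|f*f\|_2\le\|g*g\|_2+\beta/10.$$
Now $|G|\le2/(\eta\beta^2)$ and $\|g*g\|_2\le\beta^4\eta^{-2}\mathcal E(G)^{1/2}$. So there is an absolute constant $\kappa>0$ such that $\|g*g\|_2\le\beta/10$ whenever $\mathcal E(G)\le\kappa|G|^3$.

Otherwise, take $K$ and $G_0$ as above. By Freiman's lemma, the linear span $V$ of $G_0$ has dimension at most $2K$. Let $O\ne\{0\}$ be an orbit under signed permutations. The matrix $\sum_{y\in O}yy^T$ commutes with these maps, so it is scalar. Projecting on $V$ and taking the trace gives $|O\cap V|\le|O|\dim V/d$. As $G$ is a union of orbits,
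$$|G|/K\le|G_0|\le1+2K|G|/d.$$
For $d\ge4K^2$, we get $|G|\le2K$. Then $\|g*g\|_2\le\|g\|_1\|g\|_2\le\sqrt{2K}\beta^2$, which is at most $\beta/10$ for $d$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} in case b]
Let $d\ge120$ be large enough for Lemma \ref{L:contr}. Set $T(p)=\sup_n\chi_n$ and $\beta_n=\|\tau_n\|_2$. We first show that
\begin{equation}\label{E:boot}
T(p)\le2\quad\Longrightarrow\quad D_1\le3/2.
\end{equation}
If $T(p)\le2$, then $qp=\chi_1\le2$, so $\beta_1=p\sqrt q\le2/\sqrt d$. We claim that $\beta_n\le\beta_1/n^2$ for all $n\ge1$. Let $n\ge2$, $a=\lfloor n/2\rfloor$ and $b=n-a$. We have $\tau_n\le\tau_a*\tau_b$. By Plancherel, Cauchy--Schwarz, Lemma \ref{L:contr} and induction,
$$\beta_n\le\|\tau_a*\tau_a\|_2^{1/2}\|\tau_b*\tau_b\|_2^{1/2}\le\frac{\sqrt{\beta_a\beta_b}}5\le\frac{\beta_1}{5ab}\le\frac{\beta_1}{n^2}.$$
Since $\|\tau_a*\tau_b\|_2\le2\beta_{\max(a,b)}$ for all $a,b$, we obtain
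$$D_1\le1+\sum_{n\ge1}4(2n+1)\beta_n^2\le1+60/d,$$
which proves \eqref{E:boot}.

By \eqref{E:boot} and Lemma \ref{L:chi}, $T$ takes no value in $(3/2,2]$. It equals $1$ for $p\le1/q$. It is continuous on $(0,p_c)$, where the polynomials $\chi_n$ tend to $0$ locally uniformly. So $T\le3/2$ on $(0,p_c)$, and then at $p_c$ by continuity of each $\chi_n$. Thus $D_1\le3/2$ at $p_c$, and Proposition \ref{P:diag} applies.
\end{proof}

\section{Proof of Theorem \ref{T:main} on the planar lattice}\label{S:planar}

Here $p=p_c$, and we work on $\mathbb L=\{(x,n):x+n\text{ even}\}$. All translations will be by vectors with even coordinates. Two paths of $\mathbb L$ cannot exchange their order without sharing a site.

\subsection{Crossing estimates}
Let $H(m,n)$ and $V(m,n)$ be the probabilities that an open path crosses $[0,m]\times[0,n]$ from left to right and from bottom to top, respectively. We use the following result of Duminil-Copin, Tassion and Teixeira; see Theorem 1.3 in \cite{DTT} and the bound on $w_n$ stated after it.

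\begin{prop}[\cite{DTT}]\label{P:DTT}
There are integers $w_n\to+\infty$ and constants $c_0,\epsilon_0>0$ such that, for $n$ large,
$$H(3w_n,n)\ge c_0,\quad V(w_n,3n)\ge c_0,\quad H(w_n,3n)\le1-c_0,\quad w_n\le n^{1-\epsilon_0}.$$
\end{prop}

\begin{lemm}\label{L:flat}
For all integers $K,M\ge1$, there is $c>0$ such that $H(Kw_L,L/M)\ge c$ for infinitely many multiples $L$ of $2M$.
\end{lemm}

\begin{proof}
Write $w=w_n$. For $0\le i<k$, ask for a left-right crossing of $[2iw,(2i+3)w]\times[2in,(2i+1)n]$ and a vertical crossing of $[(2i+2)w,(2i+3)w]\times[2in,(2i+3)n]$. The $i$-th vertical crossing leads from the $i$-th horizontal crossing to the next one. By the FKG inequality, $H(2kw_n,2kn)\ge c_0^{2k}$.

Fix $k$ with $(2kM)^{\epsilon_0}>KM$. If $Kw_{2kMn}>2kw_n$ held for all large $n$, iterating would contradict $w_n\le n^{1-\epsilon_0}$. So $Kw_L\le2kw_n$ for infinitely many $L=2kMn$.
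\end{proof}

\subsection{Coarse graining}
Let $L$ be large and even, and set $h=2w_L$. The \emph{cell} $(i,j)$ is $[ih,(i+1)h)\times\{jL\}$, and the \emph{slab} $j$ is made of the edges between levels $jL$ and $(j+1)L$. Let $X_{i,j}$ be the number of open paths of length $L$ that start in the cell $(i,j)$. Let $R_{i,j}$ be the least integer $r\ge1$ such that all these paths stay in $((i-r)h,(i+r)h)$. We omit the indices when $i=j=0$.

If $R>r$, then $r-1$ edge-disjoint boxes of width $h$ and height $L$ are crossed horizontally, either to the right or to the left of the cell. So
\begin{equation}\label{E:tail}
\P(R>r)\le2(1-c_0)^{r-1},\qquad\text{and}\qquad\|2R\|_2\le C_0,
\end{equation}
with $C_0$ independent of $L$.

Call $(i_0,\dots,i_m)$ \emph{admissible} if $i_0=0$ and $-R_{i_j,j}\le i_{j+1}-i_j<R_{i_j,j}$ for each $j<m$. For an open path $\gamma$ of length $mL$ from the origin, the indices $i_j=\lfloor\gamma_{jL}/h\rfloor$ form an admissible sequence. Let $\zeta\ge0$ be a function of the slab $0$, and let $\zeta_{i,j}$ be its translate by $(ih,jL)$. As the slabs are independent,
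\begin{equation}\label{E:cg}
\E\Big[\sum_{\text{admissible}}\ \prod_{j<m}\zeta_{i_j,j}\Big]=\E[2R\zeta]^m.
\end{equation}

\begin{lemm}\label{L:cg}
\begin{enumerate}
\item[a.] For every $\eta>0$ there is $\eta'>0$, independent of $L$, with the following property. Let $B$ be an event of the slab $0$ with $\P(B)\le\eta'$. With probability at least $1-e^{-m}$, along every admissible sequence, the translate $B_{i_j,j}$ occurs for at most $\eta m$ indices $j<m$.
\item[b.] For every $\epsilon>0$ there are $c_1>0$ and $r_1\in\N$ such that, for all large even $L$, the box $[-r_1h,r_1h]\times[0,L]$ has at least $e^{(\alpha^+-\epsilon)L}$ open vertical crossings with probability at least $c_1$.
\end{enumerate}
\end{lemm}

\begin{proof}
a. Choose $t$ with $(C_0+1)e^{-t\eta}\le e^{-1}$, and take $\zeta=e^{t\mathbf 1_B}$. Then $\E[2R\zeta]\le C_0+C_0e^t\sqrt{\eta'}\le C_0+1$ for $\eta'$ small. We conclude with \eqref{E:cg} and Markov's inequality.

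b. Let $\lambda\in(0,1]$. Splitting paths according to their cells, \eqref{E:cg} gives $\E[N_{mL}^\lambda]\le\E[2RX^\lambda]^m$. Since $Z_{mL}(\lambda)\le(2mL+1)\E[N_{mL}^\lambda]$, letting $m\to+\infty$ in \eqref{E:lower} yields $\E[2RX^\lambda]\ge e^{\lambda L\alpha^+}$. Take $\lambda=t/L$, where $C_0e^{-t\epsilon}=1/2$. As $X\le h2^L\le4^L$,
$$1\le\E\big[2R\,(Xe^{-L\alpha^+})^{t/L}\big]\le\frac12+4^tC_0\,\P\big(X\ge e^{(\alpha^+-\epsilon)L}\big)^{1/2}.$$
The last probability is thus bounded below, uniformly in $L$. By \eqref{E:tail}, this remains true if we also require $R\le r_1$, for $r_1$ large.
\end{proof}

\subsection{Grafting}
Suppose that $\delta=\alpha^+-\alpha^->0$. Set $\epsilon=\delta/4$, and fix an integer $M\ge3$ with $\log4\le\epsilon M$. Take $c_1,r_1$ from Lemma \ref{L:cg} b. By \eqref{E:tail}, we can fix $r_2$ so that Lemma \ref{L:cg} a.\ applies to $\{R>r_2\}$ with $\eta=1/2$. From now on, $L$ is large and belongs to the sequence given by Lemma \ref{L:flat} for $K=4(r_1+r_2)$.

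Set $b=(r_2+2r_1)h$, and let $\mathcal G$ be the event that
\begin{itemize}
\item $[r_2h,b]\times[0,L]$ has at least $e^{(\alpha^+-\epsilon)L}$ open vertical crossings,
\item $[-r_2h,b]\times[0,L/M]$ is crossed from left to right,
\item $[-r_2h,b]\times[L-L/M,L]$ is crossed from right to left.
\end{itemize}
By the FKG inequality, $\P(\mathcal G)\ge c_2$, with $c_2>0$ independent of $L$.

Let $\gamma$ be a path from level $0$ to level $L$ that stays in $(-r_2h,r_2h)$. Call \emph{right edges} those with an endpoint strictly to the right of $\gamma$. On $\mathcal G$, each open vertical crossing $\pi$ of the first box yields a path with the same extremities as $\gamma$, as follows. Follow $\gamma$ until its last meeting with the left-right crossing. Follow this crossing until it meets $\pi$, then $\pi$ until it meets the right-left crossing. Follow the latter until it first meets $\gamma$, and finish along $\gamma$.

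The new path only uses edges of $\gamma$ and open right edges, and it coincides with $\pi$ during $[L/M,L-L/M]$. The number of distinct paths so obtained is therefore at least
\begin{equation}\label{E:graft}
4^{-L/M}e^{(\alpha^+-\epsilon)L}\ge e^{(\alpha^-+\delta/2)L}.
\end{equation}

Now let $n=mL$. When $N_{x,n}\ge1$, let $\Gamma_x$ be the leftmost open path from $(0,0)$ to $(x,n)$. For a fixed path $\gamma$, the event $\{\Gamma_x=\gamma\}$ is independent of the right edges of $\gamma$. Say that the slab $j$ is
\begin{itemize}
\item \emph{narrow} for $\gamma$ if $|\gamma_k-i_jh|<r_2h$ for $jL\le k\le(j+1)L$,
\item \emph{rich} for $\gamma$ if at least $e^{(\alpha^-+\delta/2)L}$ paths made of edges of $\gamma$ and open right edges go from $(\gamma_{jL},jL)$ to $(\gamma_{(j+1)L},(j+1)L)$.
\end{itemize}
Conditionally on $\Gamma_x=\gamma$, the slabs are rich independently. By \eqref{E:graft}, each narrow slab is rich with probability at least $c_2$. By the choice of $r_2$, with probability at least $1-e^{-m}$, every open path of length $n$ from the origin has at least $m/2$ narrow slabs. Hoeffding's inequality then gives
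\begin{equation}\label{E:rich}
\P(N_{x,n}\ge1,\ \Gamma_x\text{ has fewer than }c_2m/4\text{ rich slabs})\le e^{-m}+e^{-c_2^2m/4}.
\end{equation}

It remains to control the other slabs. Choose $\eta>0$ with $\eta(1+\alpha^-)=c_2\delta/16$. Let $B$ be the event that $1\le N(u,v)<e^{(\alpha^--\eta)L}$ for some $u$ in the cell $(0,0)$ and some $v$ at level $L$. By \eqref{E:ld}, $\P(B)\le hAe^{-cL}$. We fix $L$ so large that Lemma \ref{L:cg} a.\ applies to $B$ and $\eta$. Assume that its conclusion holds and that $\Gamma_x$ has at least $c_2m/4$ rich slabs. Concatenating paths along $\Gamma_x$, we get
$$\frac1n\log N_{x,n}\ge\alpha^--\eta-\eta\alpha^-+\frac{c_2\delta}8=\alpha^-+\frac{c_2\delta}{16}.$$
With \eqref{E:rich}, this shows that
$$\sum_x\P\big(1\le N_{x,n}<e^{(\alpha^-+c_2\delta/16)n}\big)\le(2n+1)\big(2e^{-m}+e^{-c_2^2m/4}\big).$$
Since $\varrho=1$ and $L$ is fixed, Lemma \ref{L:ld} b.\ gives $\alpha^-\ge\alpha^-+c_2\delta/16$, a contradiction. The proof of Theorem \ref{T:main} is complete.\qed

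\section{Proofs of Theorems \ref{T:max} and \ref{T:all}}\label{S:as}

In this section $p=p_c$, so $\varrho=1$.

\begin{proof}[Proof of Theorem \ref{T:max}]
Let $T_n$ be the least number of closed edges on a path of length $n$ from the origin. Changing the edges between two consecutive levels changes $T_n$ by at most $1$. The bounded difference inequality gives $\P(|T_n-\E T_n|\ge u)\le2e^{-2u^2/n}$. By \eqref{E:surv}, $\P(T_n=0)\ge(2n+1)^{-d}$, so $\E T_n=O(\sqrt{n\log n})$. Hence, almost surely, $T_n\le n^{2/3}$ for $n$ large.

Fix $\epsilon>0$. We apply \eqref{E:ld} and the Borel--Cantelli lemma to time differences $\ell\ge n^{1/4}$, and a trivial bound to the smaller ones. Almost surely, for $n$ large, all pairs $u\to v$ in $[-n,n]^d\times[0,n]$ with time difference $\ell$ then satisfy
$$|\log N(u,v)-\alpha(p_c)\ell|\le\epsilon\ell+n^{1/4}\log q.$$
Group the optimal paths according to their closed edges and their extremity. There are at most $(Cn)^{(d+1)T_n+d}=e^{o(n)}$ groups. The size of a nonempty group is a product of $T_n+1$ positive numbers $N(u,v)$, whose time differences add up to $n-T_n$. So $|\log M_n-\alpha(p_c)n|\le\epsilon n+o(n)$.
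\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Part a.\ is contained in Lemmas \ref{L:ld} and \ref{L:pos}. The upper bound in b.\ follows from \eqref{E:ld} and the Borel--Cantelli lemma.

For the lower bound, fix $\epsilon>0$, and take $K=(d+1)/\epsilon$ and $\lambda=K(\log n)/n$ in \eqref{E:lower}. We split $Z_n(\lambda)$ according to the position of $\frac1n\log N_{x,n}$ with respect to $\alpha^+-\epsilon$ and $\alpha^++1/(2K)$. With \eqref{E:ld}, this gives
$$1\le\chi_nn^{-d-1}+n^{1/2}\sum_x\P\big(N_{x,n}\ge e^{(\alpha^+-\epsilon)n}\big)+n^{K\log q}Ae^{-Bn}.$$
Hence $\P(N_n\ge e^{(\alpha^+-\epsilon)n})\ge cn^{-d-1/2}$ for $n$ large. The box $[-n^3,n^3]^d$ contains $cn^{2d}$ sites whose clusters up to level $n$ are independent. So $\P(N_n^\square<e^{(\alpha^+-\epsilon)n})\le\exp(-cn^{d-1/2})$, which is summable.
\end{proof}

\section{Proof of Theorem \ref{T:inter}}\label{S:inter}

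Set $\phi(x)=x\log x$, with $\phi(0)=0$, and agree that $0/0=0$. We show that the entropy $\E[\phi(N_n(qp_c)^{-n})]$ grows linearly at $p_c$ along a subsequence. The link between this entropy and the free energy is known for polymers; see Hu and Shao \cite{HuS}.

The idea is to give more weight to an open edge when it is the only one leaving its site. This lowers the entropy enough to compensate for a small decrease of $p$. We compare the two effects in the spirit of Aizenman and Grimmett \cite{AG}.

\subsection{Changing the weights at one site}
Let $(\omega_s)_{s\in\cS}$ be the states of the edges leaving a site, and let $|\omega|=\sum_s\omega_s$. For small $t\ge0$, define the weights
$$\w_s=\frac{\omega_s}{qp}\Big(1+t(q-1)p\,\mathbf 1_{\{|\omega|=1\}}-t(1-p)\,\mathbf 1_{\{|\omega|=2\}}\Big).$$
Let $Q_{p,t}$ be the law of $\w$ under $\P_p$. The two corrections cancel in mean, so each $\w_s$ has mean $1/q$. For $R\ge0$ and $U\in\R_+^{\cS}$, set $F(p,t)=\int\phi(R+\langle\w,U\rangle)\,Q_{p,t}(d\w)$ and
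$$I(R,U)=\frac{\sum_sU_s^2}{R+\sum_sU_s},\qquad J(R,U)=\sum_{s\ne s'}\frac{U_sU_{s'}}{R+U_s+U_{s'}}.$$

\begin{lemm}\label{L:one}
There are $c,C>0$ such that, for all small $t$ and all $R,U$,
$$F(p_c-t^2,t)-F(p_c,0)\le Ct^2I(R,U)-ct\,J(R,U).$$
\end{lemm}

\begin{proof}
The mean of $R+\langle\w,U\rangle$ does not depend on $(p,t)$. So both sides are homogeneous of degree one in $(R,U)$, and we may assume $R+\sum_sU_s=1$. Write
$$F=\sum_\omega\P_p(\omega)\,\phi(R+a_\omega y_\omega),\qquad y_\omega=\langle\omega,U\rangle,$$
where $a_\omega$ is smooth in $(p,t)$, affine in $t$, and bounded away from $0$ near $(p_c,0)$.

We claim that $|\partial_pF|+|\partial_t^2F|\le C\sum_sU_s^2$ near this point. If $R\ge1/2$, replace $\phi(R+y)$ by $\phi(R+y)-\phi(R)-\phi'(R)y$. This changes $F$ by a constant, and the new function and its first two derivatives are $O(y^2)$, $O(y)$ and $O(1)$. If $R<1/2$, then $\sum_sU_s^2\ge1/(4q)$, while $\phi(R+ay)$, $y\phi'(R+ay)$ and $y^2\phi''(R+ay)$ are bounded. The claim follows.

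Finally, with $u=1/(qp)$, a direct computation gives
$$\partial_tF(p,0)=-p^2(1-p)^{q-1}\sum_{s\ne s'}uU_s\log\frac{R+uU_s+uU_{s'}}{R+uU_s}.$$
Since $\log(b/a)\ge(b-a)/b$, this is at most $-cJ(R,U)$ at $p=p_c$. Taylor's formula concludes the proof.
\end{proof}

\subsection{Interpolation}
Let $r\in[0,1]$. Independently at each site $v$, choose the \emph{type} $Q_{p_c-t^2,t}$ with probability $r$ and the type $Q_{p_c,0}$ otherwise, and sample the outgoing edges and their weights $\w_v$ accordingly. Since $qp_c>1$, the following holds uniformly in $r$ and in small $t$:
\begin{itemize}
\item the weight of an open edge lies in a fixed interval $[u_-,u_+]\subset(0,1)$,
\item given the type of a site, each pattern of its outgoing edges has probability at least $c$.
\end{itemize}
The weight of a path is the product of the weights of its edges. Let $f_i(x)$ be the total weight of the paths from $(0,0)$ to $(x,i)$, and $g_{i,n}(x)$ that of the paths from $(x,i)$ to level $n$. Set $W_n=g_{0,n}(0)$, which has mean $1$, and $\cH_n(r)=\E[\phi(W_n)]$.

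For $v=(x,i)$ with $i<n$, we have $W_n=R_v+\langle\w_v,U_v\rangle$. Here $R_v$ is the weight of the paths that avoid $v$, and $U_{v,s}=f_i(x)g_{i+1,n}(x+s)$. Both are independent of $\w_v$. Set
$$I_n=\sum_v\E[I(R_v,U_v)],\qquad J_n=\sum_v\E[J(R_v,U_v)].$$
Differentiating the product measure and using Lemma \ref{L:one}, we get
\begin{equation}\label{E:der}
\cH_n'(r)\le Ct^2I_n-ct\,J_n.
\end{equation}

\begin{lemm}\label{L:comp}
There is $C$, independent of $r$ and of small $t$, such that $\sum_{n\le\ell}I_n\le C\ell+C\sum_{n\le\ell}J_n$ for every $\ell\ge1$.
\end{lemm}

\begin{proof}
For $i,j\ge0$, define the overlap
$$O_{i,j}=\E\Big[\frac{\sum_xf_i(x)^2g_{i,i+j}(x)^2}{W_{i+j}}\Big]\le\E[W_{i+j}]=1.$$
With probability at least $c$, independently of $(R_v,U_v)$, all the edges leaving $v=(x,i)$ are open. Then $f_i(x)g_{i,n}(x)\ge u_-\sum_sU_{v,s}$ and $W_n\le R_v+\sum_sU_{v,s}$. Thus $I_n\le C\sum_{i<n}O_{i,n-i}$, and it suffices to bound $\Omega_\ell=\sum_{i+j\le\ell}O_{i,j}$.

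Fix $k\ge2$ with $8q^2u_+^k\le1/2$, and let $n=i+j+k$. For $\pi\in\cS^k$, let $Y_{x,\pi}$ be the weight of the paths of length $n$ that visit $(x,i)$ and then take the steps $\pi$. By Cauchy--Schwarz,
\begin{equation}\label{E:split}
f_i(x)^2g_{i,n}(x)^2\le2q\sum_{\pi\text{ constant}}Y_{x,\pi}^2+2q^k\sum_{\pi\text{ non-constant}}Y_{x,\pi}^2.
\end{equation}

\emph{Straight portions.} Let $\pi=(s,\dots,s)$. We compare with the system in which these $k$ levels are removed; the converse operation is used in \cite{FJ}. Write $Y_{x,\pi}=a_xB_x$, with $a_x=f_i(x)g_{i+k,n}(x+ks)$. Parallel straight paths are disjoint, so the $B_x$ are independent, identically distributed and independent of $(a_x)$. They have mean $\mu=q^{-k}$ and are bounded by $\beta=u_+^k$. We claim that, for fixed $(a_x)$,
\begin{equation}\label{E:straight}
\E\Big[\frac{\sum a_x^2B_x^2}{\sum a_xB_x}\Big]\le4\beta\,\frac{\sum a_x^2}{\sum a_x}.
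\end{equation}
We may assume $\sum a_x=1$. The event $\{\sum a_xB_x\ge\mu/2\}$ contributes at most $\frac2\mu\sum a_x^2\,\E[B_x^2]\le2\beta\sum a_x^2$. On its complement, the ratio is at most $\sum a_xB_x<\mu/2$. By Chebyshev's inequality, this complement has probability at most $4\beta\mu^{-1}\sum a_x^2$, and \eqref{E:straight} follows.

Now $W_n\ge\sum a_xB_x$, and $(a_x)$ has the same law as $(f_i(x)g_{i,i+j}(x))$. So the first term of \eqref{E:split} contributes at most $8q^2u_+^kO_{i,j}\le\frac12O_{i,j}$ to $O_{i,j+k}$.

\emph{Corners.} A non-constant $\pi$ contains two consecutive steps $s\ne s'$. Let $v$ be the site from which they are taken; for fixed $\pi$, we choose $v$ as a fixed translate of $(x,i)$. Then $Y_{x,\pi}\le Y$, where $Y$ is the weight of the paths of length $n$ that visit $v$ and then take the steps $s,s'$. We claim that
\begin{equation}\label{E:corner}
\E[Y^2/W_n]\le C\,\E[J(R_v,U_v)].
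\end{equation}
Let $z=v+(s',1)$. Keeping the types, close all the edges at $z$, and then open the edge from $z$ to $v+(s+s',2)$. We denote the new quantities with primes. The patterns of at most $q+1$ sites are changed, so the law of the new configuration has a bounded density with respect to the original law.

Assume $Y>0$. No path of positive weight can now enter $z$, and the weights of the other paths change by bounded factors. Hence $R'_v\le CW_n$. The quantity $U_{v,s}$ is unchanged, and $Y\le U_{v,s}\le W_n/u_-$. Finally, $U'_{v,s'}$ and $Y$ differ only by three factors in $[u_-,u_+]$, so $cY\le U'_{v,s'}\le CY\le CW_n$. It follows that $J(R'_v,U'_v)\ge cY^2/W_n$, which proves \eqref{E:corner}.

\emph{Summation.} We insert both bounds in \eqref{E:split} and sum over $i+j+k\le\ell$. For each $n$, a given site $v$ is used a bounded number of times. The terms $O_{i,j}$ with $j<k$ add up to at most $k(\ell+1)$. So
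$$\Omega_\ell\le k(\ell+1)+\tfrac12\Omega_\ell+C\sum_{n\le\ell}J_n,$$
and the lemma follows.
\end{proof}

\subsection{End of the proof}
By \eqref{E:der} and Lemma \ref{L:comp}, we can fix $t>0$ so small that $\sum_{n\le\ell}\cH'_n(r)\le C\ell$ for all $r$ and $\ell$. Hence
$$\sum_{n\le\ell}\cH_n(0)\ge\sum_{n\le\ell}\cH_n(1)-C\ell.$$
For $r=1$, the variable $W_n$ has mean $1$ and vanishes outside the event $\{N_n\ge1\}$ of a subcritical percolation. By Jensen's inequality and sharpness,
$$\cH_n(1)\ge-\log\P_{p_c-t^2}(N_n\ge1)\ge cn-C.$$
Therefore $\limsup_n\cH_n(0)/n>0$.

For $r=0$, we have $f_n(x)=N_{x,n}(qp_c)^{-n}$. At most $(2n+1)^d$ of these are nonzero, so convexity gives
$$\sum_x\E[\phi(f_n(x))]\ge\cH_n(0)-d\log(2n+1).$$
Fix $n$ such that this is positive. The left-hand side is the left derivative at $\lambda=1$ of $Z_n(\lambda)(qp_c)^{-n\lambda}$, and this function equals $1$ at $\lambda=1$. So there is $\lambda\in(0,1)$ with $Z_n(\lambda)<(qp)^{n\lambda}$ at $p=p_c$. Both sides are continuous in $p$. Thus there are $p_*>p_c$ and $c>0$ such that
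$$\forall p\in[p_c,p_*]\qquad Z_n(\lambda)\le e^{n\lambda(\log(qp)-c)}.$$
For these $p$, we have $\varrho=1$, and \eqref{E:lower} gives $\alpha^+(p)\le\log(qp)-c$. The almost sure bound follows from \eqref{E:ld} and the Borel--Cantelli lemma.\qed

\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108, 1987.

\bibitem{AG} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63, 1991.

\bibitem{AN} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36, 1984.

\bibitem{BG} C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18, 1990.

\bibitem{CI} M.~Campanino and D.~Ioffe. Ornstein--Zernike theory for the Bernoulli bond percolation on $\Z^d$. \emph{Ann. Probab.} 30, 2002.

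\bibitem{CV} F.~Comets and V.~Vargas. Majorizing multiplicative cascades for directed polymers in random media. \emph{ALEA} 2, 2006.

\bibitem{DKNPS} H.~Duminil-Copin, H.~Kesten, F.~Nazarov, Y.~Peres and V.~Sidoravicius. On the number of maximal paths in directed last-passage percolation. \emph{Ann. Probab.} 48, 2020. arXiv:1801.05777.

\bibitem{DT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343, 2016.

\bibitem{DTT} H.~Duminil-Copin, V.~Tassion and A.~Teixeira. The box-crossing property for critical two-dimensional oriented percolation. \emph{Probab. Theory Related Fields} 171, 2018. arXiv:1610.10018.

\bibitem{FJ} R.~Fukushima and S.~Junk. Number of paths in oriented percolation as zero temperature limit of directed polymer. \emph{Probab. Theory Related Fields} 183, 2022. arXiv:2103.13687.

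\bibitem{GGM} O.~Garet, J.-B. Gou\'er\'e and R.~Marchand. The number of open paths in oriented percolation. \emph{Ann. Probab.} 45, 2017. arXiv:1312.2571.

\bibitem{Gr} G.~Grimmett. \emph{Percolation}. Second edition, Springer, 1999.

\bibitem{HS} R.~van der Hofstad and G.~Slade. A generalised inductive approach to the lace expansion. \emph{Probab. Theory Related Fields} 122, 2002.

\bibitem{HuS} Y.~Hu and Q.-M. Shao. A note on directed polymers in Gaussian environments. \emph{Electron. Commun. Probab.} 14, 2009.

\bibitem{JL} S.~Junk and H.~Lacoin. Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.

\bibitem{La} H.~Lacoin. Existence of an intermediate phase for oriented percolation. \emph{Electron. J. Probab.} 17, 2012. arXiv:1201.4552.

\bibitem{NY} B.~G. Nguyen and W.-S. Yang. Triangle condition for oriented percolation in high dimensions. \emph{Ann. Probab.} 21, 1993.

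\bibitem{TV} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem{Yo} N.~Yoshida. Phase transitions for the growth rate of linear stochastic evolutions. \emph{J. Stat. Phys.} 133, 2008.

\end{thebibliography}

\end{document}
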